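\documentclass[a4paper,USenglish,thm-restate]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\FV}{\m{FV}}
\newcommand{\BV}{\m{BV}}
\newcommand{\LCP}{\m{LCP}(\xR)}
\newcommand{\SCP}{\m{SCP}(\xR)}
\newcommand{\from}{\leftarrow}
\newcommand{\froms}{\mathrel{{}^{*}{\leftarrow}}}
\newcommand{\at}{\mathbin{@}}

\title{Scoping Higher-Order Critical Pairs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Equational logic and rewriting}
\keywords{higher-order rewriting, critical pairs, local confluence}

\begin{document}

\maketitle

\begin{abstract}
Critical pairs reduce local confluence of a rewrite system to a test on
overlapping rules. Niederhauser and Middeldorp recently defined them for
rules whose left-hand sides are deterministic higher-order patterns. We
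show that their local confluence theorem is false as stated, and that one
additional binder in the definition makes it true for the whole class.
The same binder gives a much shorter proof, from which their critical
pair lemma follows unchanged.
\end{abstract}

\section{Introduction}

Higher-order rewriting \cite{N91,MN98} describes computation on terms
with bound variables by directed equations, such as
\[
\m{app}(\m{abs}(z.F(z)),W) \to F(W)
\]
Several rules may apply to one term, so one wants to know whether the
choice matters. A system is \emph{locally confluent} if the ends of every
\emph{local peak} $t \from s \to u$ are \emph{joinable}, i.e., have a
common reduct. It is \emph{confluent} if the same holds for diverging
sequences of any length. For terminating systems the two properties
coincide \cite{N42}.

\subsection{Critical Pairs}

In first-order rewriting it suffices to join the \emph{critical pairs},
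which are obtained by unifying left-hand sides with subterms of left-hand
sides \cite{KB70,H80}. Nipkow \cite{N91} proved the same for higher-order
rules whose left-hand sides are patterns in the sense of Miller
\cite{M91}. Niederhauser and Middeldorp \cite{NM26} consider the larger
class of deterministic higher-order pattern rewrite systems (DPRSs),
which admits left-hand sides like $\m{c}(x.Z(\m{g}(x)))$. Here a redex
can start anywhere in the instance of $Z$ and still consume the symbol
$\m{g}$. Their critical pairs therefore contain a fresh variable $H$
which stands for the unknown context around this redex.

The difficulty is that the context may bind variables of the redex,
whereas a substitution for $H$ cannot capture variables. In \cite{NM26}
this is addressed in two stages. A critical pair lemma reduces local
peaks to an infinite family of \emph{lifted} critical pairs, indexed by
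the possible sequences of bound variables. A translation of rewrite
sequences is then meant to carry joinability from the critical pairs to
the lifted ones. The conclusion \cite[Section~5.1]{NM26} is:
\begin{equation}
\text{A DPRS is locally confluent iff its critical pairs are joinable.}
\tag{$\ast$}
\end{equation}

\subsection{Contributions}

Statement $(\ast)$ cannot be proved with the critical pairs of
\cite{NM26}: Example~\ref{exa:counter} refutes it with five left-linear
rules. We make one change to the definition. Where \cite{NM26} passes a
term $a$ with free variables $\bar K$ to $H$, we pass the abstraction
$\bar K.a$. We call the resulting pairs \emph{scoped}. They come from the
same unifiers as before, one pair for each. For arbitrary DPRSs, with no
assumption on linearity, finiteness, order or termination, we prove
\begin{itemize}
\item
statement $(\ast)$ for scoped critical pairs (Theorem~\ref{thm:main}),
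and
\item
the critical pair lemma exactly as stated in \cite{NM26}, and $(\ast)$
for lifted critical pairs (Corollary~\ref{cor:lifted}).
\end{itemize}
The change is also what simplifies the proof. An instance of $H$ now
chooses the values of $\bar K$ itself, and it can do so underneath its
own binders. One substitution thus takes a scoped critical pair to the
peak at hand. Our proof of Theorem~\ref{thm:main} needs no lifted
critical pairs, no translation of rewrite sequences, and no knowledge of
a unification procedure. It cites two results, both of which are also
used in \cite{NM26}: closure of rewriting under substitutions and
uniqueness of matching.

\subsection{Related Work}

The closest work is \cite{NM26}, which was preceded by the workshop paper
\cite{NM25}. The notion of overlap, the variable $H$ and the four cases
in the proof of Lemma~\ref{lem:cp} are taken from \cite{NM26}, where the
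argument of Mayr and Nipkow \cite{MN98} is extended. The need for
overlaps at variable positions was observed by Hamana \cite{H19}.
Abstracting over free variables so that the context supplies their values
is an established device: van Oostrom and van Raamsdonk \cite{OR95} use
it to present rules as pairs of closed terms. We apply it to unifiers.
The choice operator in our counterexample is a variant of the textbook
example of a locally confluent relation which is not confluent
\cite{H80,BN98}.

\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:dprs} fix notation and state the
two cited results. Section~\ref{sec:cps} recalls the critical pairs of
\cite{NM26}, gives the counterexample and introduces scoping.
Section~\ref{sec:conf} contains the confluence results and
Section~\ref{sec:concl} concludes. The two lemmas of
Section~\ref{sec:conf} are proved in the appendix.

\section{Preliminaries}
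\label{sec:prelim}

Finite, possibly empty sequences are written $\bar x$, and operations on
them are pointwise. Composition of relations is denoted by $\cdot$, and
${\downarrow} = {\to^* \cdot \froms}$ is joinability.

\subsection{Terms, Substitutions and Contexts}

\emph{Terms} are simply-typed $\lambda$-terms in $\beta\eta$-long normal
form, modulo renaming of bound variables. We write them as
$\bar x.h(\bar t)$, where the \emph{head} $h$ is a function symbol or a
variable. The term is \emph{basic} if $\bar x$ is empty. A variable used
as a term stands for its $\eta$-expansion, and $\FV(t)$ is the set of
free variables of $t$.

Applying a substitution avoids capture and normalizes the result. We have
$(t\theta)\mu = t(\theta\mu)$, and we read $\bar x.t\theta$ as
$\bar x.(t\theta)$. Whenever a substitution is moved across a binder, the
bound variables are named so that they are neither in its domain nor free
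in its image.

A \emph{context} $C$ is a term with exactly one hole $\Box$ in place of a
basic term. The sequence of variables bound above the hole is $\BV(C)$.
The term $C[t]$ is obtained by literal replacement, so $\BV(C)$ may
capture variables of $t$. If $\theta$ affects no head above the hole then
$C\theta$ is a context and $C[t]\theta = C\theta[t\theta]$.

\subsection{Rewriting}

A \emph{rule} $\ell \to r$ consists of two basic terms of the same type
such that the head of $\ell$ is a function symbol and
$\FV(r) \subseteq \FV(\ell)$. A set $\xE$ of rules, or of equations
between basic terms, induces the steps
$C[\ell\theta] \to_\xE C[r\theta]$ for $(\ell,r) \in \xE$. We omit the
subscript for the set $\xR$ of rules under discussion. Rewriting extends
pointwise to substitutions.

\begin{theorem}[{\cite[Theorem~3.9]{MN98}}]
\label{thm:subst}
For every set of rules, $s \to^* t$ and $\theta \to^* \theta'$ imply
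$s\theta \to^* t\theta'$.
\end{theorem}

\subsection{Lifters}

Let $\ell \to r$ be a rule. An \emph{$\bar x$-lifter} $\delta$ of $\ell$
\cite{MN98} maps each $X \in \FV(\ell)$ to $\bar z.X'(\bar x,\bar z)$,
where the variables $X'$ are fresh and distinct. For a substitution
$\theta$ we put
$\hat\theta = \{X' \mapsto \bar x.\theta(X) \mid X \in \FV(\ell)\}$. The
variables $\bar x$ are not free in the image of $\hat\theta$, and
\begin{equation}
\label{eq:lift}
\ell\delta\hat\theta = \ell\theta \qquad\qquad
r\delta\hat\theta = r\theta
\end{equation}

\section{Deterministic Higher-Order Pattern Rewrite Systems}
\label{sec:dprs}

\begin{definition}[\cite{YHT04,NM26}]
\label{def:dhp}
A term $\ell$ is a \emph{deterministic higher-order pattern} (DHP) if,
whenever $\ell = D[Y(\bar s)]$ with $Y$ free in $\ell$, every
\emph{anchor} $s_i$ satisfies the following:
\begin{enumerate}[(i)]
\item
$\FV(s_i)$ is nonempty and contained in $\BV(D)$,
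\item
$s_i = \bar z.h_i(\bar b_i,\bar z)$ where no variable of $\bar z$ is
$h_i$ or is free in $\bar b_i$,
\item
no $s_j$ with $j \neq i$ has a subterm of the form
$h_i(\bar b_i,\bar t)$.
\end{enumerate}
A \emph{DPRS} is a set of rules whose left-hand sides are DHPs.
\end{definition}

\begin{theorem}[{\cite[Theorem~3]{YHT04}, see also \cite{NM26a}}]
\label{thm:match}
If $\ell$ is a DHP and $\ell\theta = \ell\theta'$ then $\theta$ and
$\theta'$ agree on $\FV(\ell)$.
\end{theorem}

For a rule $\ell \to r$ of a DPRS, the redex $\ell\theta$ therefore
determines $r\theta$. Moreover,
\begin{equation}
\label{eq:fv}
\FV(\theta(X)) \subseteq \FV(\ell\theta)
\text{ for all } X \in \FV(\ell), \quad \text{and so} \quad
\FV(r\theta) \subseteq \FV(\ell\theta)
\end{equation}
since renaming any other variable in $\theta(X)$ would give a second
matching substitution.

\section{Critical Pairs}
\label{sec:cps}

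\subsection{Complete Sets of Unifiers}

Let $V = \FV(s) \cup \FV(t)$. A set of unifiers of $s$ and $t$ with
domains in $V$ is \emph{complete} if every unifier of $s$ and $t$ agrees
on $V$ with $\sigma\mu$ for some member $\sigma$ and some $\mu$. We fix a
complete set $U(s,t)$ for each problem. As usual, the variables which its
members introduce are fresh. In \cite{NM26} these sets are also minimal
and are computed by the procedure of \cite{NM26a}. Everything below holds
for any choice of complete sets.

\subsection{Definition}

We first restate the definitions of \cite[Section~4.2]{NM26}, using
contexts instead of positions.

\begin{definition}[\cite{NM26}]
\label{def:overlap}
Let $\ell_1 \to r_1$ and $\ell_2 \to r_2$ be rules of a DPRS $\xR$, let
$\ell_2 = D[b]$ and $\bar x = \BV(D)$, and let $\delta$ be an
$\bar x$-lifter of $\ell_1$. Together with a substitution $\sigma$, these
data form
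\begin{enumerate}[(a)]
\item
a \emph{functional overlap} if the head of $b$ is a function symbol,
$\sigma \in U(\bar x.\ell_1\delta,\,\bar x.b)$, and the rules are not
variants (instances of each other) in case $D = \Box$,
\item
a \emph{variable overlap} if $b = Y(\bar s)$ with $Y \in \FV(\ell_2)$,
$\sigma \in U(\bar x.\ell_1\delta,\,\bar x.Y'(\bar s))$ for a fresh
variable $Y'$ of suitable type, and $\sigma(Y') = \bar y.a$ where the
basic term $a$ is neither one of $\bar y$ nor an instance of $\ell_1$.
\end{enumerate}
\end{definition}

A functional overlap gives the local peak
\begin{equation}
\label{eq:fpeak}
D[r_1\delta]\sigma \;\from\; D[\ell_1\delta]\sigma = \ell_2\sigma
\;\to\; r_2\sigma
\end{equation}
Indeed, $\sigma$ affects no head above the hole: if the hole is inside an
anchor then $\bar x.b$ is closed, so $\sigma$ acts only on the variables
introduced by $\delta$.

For a variable overlap let $e = r_1\delta\sigma$. We have
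$a\{\bar y \mapsto \bar s\} = \ell_1\delta\sigma \to e$. So every
sequence $\bar z$ of variables, disjoint from $\bar x$ and $\bar y$,
gives the local peak
\begin{equation}
\label{eq:vpeak}
D\gamma[H(\bar z.e,\bar s)] \;\from\; \ell_2\gamma \;\to\; r_2\gamma
\qquad \text{with} \quad
\gamma = \{Y \mapsto \bar y.H(\bar z.a,\bar y)\}
\end{equation}
where $H$ is a fresh variable (called $Y''$ in \cite{NM26}).

\begin{definition}[\cite{NM26}]
\label{def:cp}
The \emph{critical pairs} of $\xR$ are the equations between the ends of
the peaks \eqref{eq:fpeak}, and of the peaks \eqref{eq:vpeak} with
$\bar z$ empty.

The set $\LCP$ of \emph{lifted critical pairs} is defined likewise,
except that a variable overlap may use any sequence $\bar w$ of fresh
variables: $\delta$ is an $\bar x,\bar w$-lifter, $\sigma$ is taken from
$U(\bar x,\bar w.\ell_1\delta,\ \bar x,\bar w.Y'(\bar s,\bar w))$, the
term $a$ is given by $\sigma(Y') = \bar y,\bar w.a$, and
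$\bar z = \bar w$.
\end{definition}

\subsection{A Counterexample}

\begin{example}
\label{exa:counter}
We use one sort $\m{o}$ and the function symbols $\m{0},\m{1} : \m{o}$,
\ $\m{g},\m{h} : \m{o} \to \m{o}$,
\ ${\oplus},{\at} : (\m{o},\m{o}) \to \m{o}$ and
$\m{abs},\m{c} : (\m{o} \to \m{o}) \to \m{o}$. We abbreviate
$\m{abs}(z.t)$ to $\lambda z.t$, whose scope extends as far to the right
as possible. The left-linear DPRS $\xR$ has the rules
\begin{align*}
1\colon && X \oplus W &\to X \\
2\colon && X \oplus W &\to W \oplus X \\
3\colon && (\lambda z.F(z)) \at W &\to F(W) \\
4\colon && \m{g}(X) \at W &\to \m{h}(X) \at W \\
5\colon && \m{c}(x.Z(\m{g}(x),\m{h}(x))) &\to
Z(\m{0} \oplus \lambda z.n,\ \m{1} \oplus \lambda z.n)
\end{align*}
where $n$ abbreviates
$Z(\m{0} \oplus \lambda z'.z,\ \m{1} \oplus \lambda z'.z')$. By rules 1
and 2, $s \oplus t$ reduces both to $s$ and to $t$. We write
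$\ell \to r$ for rule 5.

\smallskip\noindent
\emph{All critical pairs are joinable.}
No left-hand side has $\oplus$, $\at$ or $\m{c}$ below its root, and
those of rules 3 and 4 do not unify. So the only functional overlaps are
between rules 1 and 2. Their critical pairs are joined by
$W \oplus X \to^* X$.

In a variable overlap, $a\{\bar y \mapsto \bar s\}$ is an instance of
$\ell_1$ but $a$ is not. This is impossible if all anchors $\bar s$ are
variables, so $Y$ is the variable $Z$ of rule 5. As $x$ is not free in
$a$, the term $a$ arises from an instance of $\ell_1$ by replacing all
subterms $\m{g}(x)$ and $\m{h}(x)$ by $y_1$ and $y_2$. The result is
again an instance of $\ell_1$ unless a symbol contributed by $\ell_1$ is
removed. In a redex of rule 5, the symbols $\m{g}$ and $\m{h}$
contributed by the rule are applied to the variable bound by that redex,
not to $x$. This leaves rule 4, with $a = y_1 \at v$ for some term $v$.
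By Theorem~\ref{thm:subst} it suffices to treat the most general case
$v = K(y_1,y_2)$. Its critical pair is $\ell\gamma_2 \approx r\gamma_1$
where
\[
\gamma_i = \{Z \mapsto y_1,y_2.H(y_i \at K(y_1,y_2),y_1,y_2)\}
\]
Resolving each copy of $\oplus$ separately, we get for all terms $t_1$
and $t_2$
\begin{align*}
Z(\m{0} \oplus \lambda z.t_1,\ \m{1} \oplus \lambda z.t_2)\gamma_i
&\to^* H((\lambda z.t_i\gamma_i) \at K(\m{0},\m{1}),\m{0},\m{1}) \\
&\to H(t_i\gamma_i\{z \mapsto K(\m{0},\m{1})\},\m{0},\m{1})
\end{align*}
In particular $n\gamma_1 \to^* H(z,\m{0},\m{1})$ and
$n\gamma_2 \to^* H(K(\m{0},\m{1}),\m{0},\m{1})$. Taking $t_1 = t_2 = n$
now gives
\[
\ell\gamma_2 \to r\gamma_2 \to^*
H(H(K(\m{0},\m{1}),\m{0},\m{1}),\m{0},\m{1}) \froms r\gamma_1
\]

\noindent
\emph{$\xR$ is not locally confluent.}
The term $\m{c}(x.\lambda w.\m{g}(x) \at w)$ rewrites by rule 5 to the
term $u$ below. By rule 4 it rewrites to
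$t = \m{c}(x.\lambda w.\m{h}(x) \at w)$, whose only one-step reduct is
$t'$:
\begin{align*}
u &= \lambda w.\bigl(\m{0} \oplus \lambda z.\lambda w'.
(\m{0} \oplus \lambda z'.z) \at w'\bigr) \at w \\
t' &= \lambda w.\bigl(\m{1} \oplus \lambda z.\lambda w'.
(\m{1} \oplus \lambda z'.z') \at w'\bigr) \at w
\end{align*}
From $u$ and $t'$ on, only rules 1--3 apply, and rule 3 only with a
variable as argument. Steps with rules 1 and 3 thus decrease the size,
and rule 2 applies only where rule 1 does. So every reduct has a normal
form. The normal forms are determined by the choices made at the two
occurrences of $\oplus$:
\begin{align*}
\text{for $u$:} && &\lambda w.\m{0} \at w &
&\lambda w.\lambda w'.\m{0} \at w' & &\lambda w.\lambda w'.w \\
\text{for $t$:} && &\lambda w.\m{1} \at w &
&\lambda w.\lambda w'.\m{1} \at w' & &\lambda w.\lambda w'.w'
\end{align*}
The two lists are disjoint, so $t$ and $u$ are not joinable.
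\end{example}

The example locates the error in \cite[Appendix~D]{NM26}. The translation
used there makes every occurrence of $K$ depend on the variables bound at
the nearest $H$ above it. But the step
\[
H((\lambda z.H(z,\m{0},\m{1})) \at K(\m{0},\m{1}),\m{0},\m{1}) \to
H(H(K(\m{0},\m{1}),\m{0},\m{1}),\m{0},\m{1})
\]
changes which $H$ is nearest, so the translation does not preserve
rewrite steps.

\subsection{Scoped Critical Pairs}

A binder records to which $H$ an occurrence of $K$ belongs.

\begin{definition}
\label{def:scp}
The set $\SCP$ of \emph{scoped critical pairs} consists of the equations
between the ends of the peaks \eqref{eq:fpeak}, and of the peaks
\eqref{eq:vpeak} in which $\bar z$ is a fixed enumeration $\bar K$ of
$\FV(\bar y.a)$.
\end{definition}

\begin{example}
In Example~\ref{exa:counter}, scoping replaces $\gamma_i(Z)$ by
$y_1,y_2.H(K.\,y_i \at K(y_1,y_2),y_1,y_2)$. The two rewrite sequences
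which used to meet now end in the distinct terms
\[
H(K.H(K'.K'(\m{0},\m{1}),\m{0},\m{1}),\m{0},\m{1})
\qquad
H(K.H(K'.K(\m{0},\m{1}),\m{0},\m{1}),\m{0},\m{1})
\]
\end{example}

If $\sigma(Y')$ is closed in every variable overlap then scoping changes
nothing. This covers systems of Miller patterns, which have no variable
overlaps, as well as the rounding and fusion systems shown locally
confluent in \cite{NM26}.

\section{Confluence}
\label{sec:conf}

\subsection{Local Confluence}

The critical pair lemma for scoped pairs is proved in
Appendix~\ref{app:cp}.

\begin{restatable}{lemma}{cplemma}
\label{lem:cp}
Every local peak $t \from s \to u$ of a DPRS $\xR$ satisfies
$t \downarrow u$ or
$t \to^* \cdot \leftrightarrow_{\SCP} \cdot \froms u$.
\end{restatable}

\begin{theorem}
\label{thm:main}
A DPRS $\xR$ is locally confluent if and only if
$\SCP \subseteq {\downarrow}$.
\end{theorem}

\begin{proof}
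Scoped critical pairs are the ends of local peaks, so the condition is
necessary. If it holds then
${\leftrightarrow_{\SCP}} \subseteq {\downarrow}$ by
Theorem~\ref{thm:subst} and closure under contexts. Every local peak is
then joinable by Lemma~\ref{lem:cp}.
\end{proof}

Newman's Lemma \cite{N42} gives the usual consequence.

\begin{corollary}
A terminating DPRS $\xR$ is confluent if and only if
$\SCP \subseteq {\downarrow}$.
\end{corollary}

\subsection{Lifted Critical Pairs}

The results above do not involve lifted critical pairs. We recover the
critical pair lemma of \cite{NM26} from the following observation, proved
in Appendix~\ref{app:lifted}.

\begin{restatable}{lemma}{liftedlemma}
\label{lem:lifted}
Every scoped critical pair is an instance of a lifted critical pair.
\end{restatable}

\begin{corollary}
\label{cor:lifted}
Every local peak $t \from s \to u$ of a DPRS $\xR$ satisfies
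$t \downarrow u$ or
$t \to^* \cdot \leftrightarrow_{\LCP} \cdot \froms u$. Moreover, $\xR$ is
locally confluent if and only if $\LCP \subseteq {\downarrow}$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:lifted} gives
${\leftrightarrow_{\SCP}} \subseteq {\leftrightarrow_{\LCP}}$, so the
first claim follows from Lemma~\ref{lem:cp}. Lifted critical pairs are
also ends of local peaks, so the second follows as in
Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Local confluence of DPRSs is characterized by one pair per overlap,
provided that the context variable binds the variables which the unifier
leaves free. Without this binder the characterization fails. Since the
overlaps are those of \cite{NM26}, scoping affects neither finiteness of
the set of critical pairs nor the notion of orthogonality. Our
counterexample is not terminating. We leave open whether the unscoped
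pairs suffice for terminating DPRSs.

\begin{thebibliography}{99}

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{H19}
M.~Hamana.
How to prove decidability of equational theories with second-order
computation analyser SOL.
\emph{Journal of Functional Programming}, 29:e20, 2019.

\bibitem{H80}
G.~Huet.
Confluent reductions: Abstract properties and applications to term
rewriting systems.
\emph{Journal of the ACM}, 27(4):797--821, 1980.

\bibitem{KB70}
D.~E.~Knuth and P.~B.~Bendix.
Simple word problems in universal algebras.
In \emph{Computational Problems in Abstract Algebra}, pages 263--297.
Pergamon Press, 1970.

\bibitem{MN98}
R.~Mayr and T.~Nipkow.
Higher-order rewrite systems and their confluence.
\emph{Theoretical Computer Science}, 192(1):3--29, 1998.

\bibitem{M91}
D.~Miller.
A logic programming language with lambda-abstraction, function variables,
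and simple unification.
\emph{Journal of Logic and Computation}, 1(4):497--536, 1991.

\bibitem{N42}
M.~H.~A.~Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem{NM25}
J.~Niederhauser and A.~Middeldorp.
Towards confluence of deterministic higher-order pattern rewrite systems
by critical pairs.
In \emph{Proc.\ 14th International Workshop on Confluence}, pages 12--18,
2025.

\bibitem{NM26}
J.~Niederhauser and A.~Middeldorp.
Extending higher-order critical pairs.
arXiv:2610.38576, 2026.

\bibitem{NM26a}
J.~Niederhauser and A.~Middeldorp.
Unification of deterministic higher-order patterns (full version).
arXiv:2601.14211, 2026.

\bibitem{N91}
T.~Nipkow.
Higher-order critical pairs.
In \emph{Proc.\ 6th IEEE Symposium on Logic in Computer Science}, pages
342--349, 1991.

\bibitem{OR95}
V.~van Oostrom and F.~van Raamsdonk.
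Weak orthogonality implies confluence: The higher-order case.
Report CS-R9501, CWI, 1995.

\bibitem{YHT04}
T.~Yokoyama, Z.~Hu, and M.~Takeichi.
Deterministic higher-order patterns for program transformation.
In \emph{Proc.\ LOPSTR 2003}, volume 3018 of \emph{LNCS}, pages 128--142,
2004.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:cp}}
\label{app:cp}

\cplemma*

\begin{proof}
Steps at parallel positions commute. The conclusion is symmetric and
closed under contexts, so we may assume that $s = \ell_2\theta$ and
$u = r_2\theta$, and that $t$ arises by contracting an \emph{inner redex}
$\ell_1\theta_1$ of $s$ to $r_1\theta_1$. The domains of $\theta$ and
$\theta_1$ are $\FV(\ell_2)$ and $\FV(\ell_1)$. We name the variables of
$s$ apart from $\FV(\ell_2)$. By \eqref{eq:fv}, $\theta$ then leaves the
terms in the images of $\theta$ and $\theta_1$ unchanged.

We begin with a fact which serves two of the four cases.
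\begin{quote}
$(\dagger)$\quad
If $\ell_2 = D[b]$, the head of $b$ is a function symbol and
$b\theta = \ell_1\theta_1$, then $D[r_1\theta_1]\theta = u$ or
$D[r_1\theta_1]\theta \to_{\SCP} u$.
\end{quote}
If $D = \Box$ and the rules are variants, equality follows from
Theorem~\ref{thm:match}. Otherwise let $\bar x = \BV(D)$ and let $\delta$
be an $\bar x$-lifter of $\ell_1$. By \eqref{eq:lift},
$\hat\theta_1 \cup \theta$ unifies $\bar x.\ell_1\delta$ and $\bar x.b$.
On the variables of these terms it thus equals $\sigma\mu$ for some
$\sigma \in U(\bar x.\ell_1\delta,\,\bar x.b)$. As $\sigma$ introduces
only fresh variables, we can let $\mu$ agree with $\theta$ on the other
variables of $\ell_2$. Then $\mu$ maps the pair
$D[r_1\delta]\sigma \approx r_2\sigma$ to
$D[r_1\theta_1]\theta \approx u$, which proves $(\dagger)$.

\medskip\noindent
\emph{Case 1: the inner redex is not at or below a free variable of
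$\ell_2$.}
Then $t = D[r_1\theta_1]\theta$ for some $D$ as in $(\dagger)$, and we
are done.

\medskip
In the other cases $\ell_2 = D[Y(\bar s)]$ with $Y$ free, and the inner
redex lies in $Y(\bar s)\theta$. Let $\bar x = \BV(D)$,
$\theta(Y) = \bar y.v$ and $\nu = \{\bar y \mapsto \bar s\}$. By
Definition~\ref{def:dhp}(i) we have $s = D\theta[v\nu]$, and by
Definition~\ref{def:dhp}(ii)
\[
y_i(\bar t)\nu = h_i(\bar b_i,\bar t\nu)
\]
So $\nu$ relabels each head $y_i$ and inserts a copy of $\bar b_i$ before
its arguments. It neither erases nor duplicates any part of $v$. Hence,
if $v = C[d]$ then $C\nu$ is a context and $C[d']\nu = C\nu[d'\nu]$ for
all $d'$. Every position of $v\nu$ is the hole of such a context $C\nu$
or lies in an inserted copy.

\medskip\noindent
\emph{Case 2: the inner redex lies in an inserted copy of $\bar b_i$, or
it is the image $s_i$ of an occurrence of $y_i$ without arguments.}
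Then $s_i = E[\ell_1\theta_1]$ for a context $E$. Each occurrence of
$y_i$ in $v$ produces one copy of this redex, and these copies are
pairwise parallel. One of them has been contracted in $t$. Contracting
the others gives
\[
t \to^* D'[r_1\theta_1]\theta \qquad \text{where} \quad
D' = D[Y(\dots,s_{i-1},E,s_{i+1},\dots)]
\]
Now $(\dagger)$ applies to $\ell_2 = D'[\ell_1\theta_1]$.

\medskip
In the two remaining cases $v = C[d]$ where $d$ is not one of $\bar y$,
and
\[
d\nu = \ell_1\theta_1 \qquad\qquad t = D\theta[C\nu[r_1\theta_1]]
\]

\noindent
\emph{Case 3: $d = \ell_1\mu$ for some $\mu$.}
Theorem~\ref{thm:match} gives $r_1\mu\nu = r_1\theta_1$. Let $\theta'$
map $Y$ to $\bar y.C[r_1\mu]$ and agree with $\theta$ elsewhere. Then
$\theta \to^* \theta'$ and $Y(\bar s)\theta' = C\nu[r_1\theta_1]$. By
Theorem~\ref{thm:subst},
\[
t = D\theta[Y(\bar s)\theta'] \to^* D\theta'[Y(\bar s)\theta']
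= \ell_2\theta' \to r_2\theta' \froms r_2\theta = u
\]

\noindent
\emph{Case 4: $d$ is not an instance of $\ell_1$.}
We treat the variables $\BV(C)$ as ordinary free variables of $d$. Let
$\delta$ be an $\bar x$-lifter of $\ell_1$. By \eqref{eq:lift},
$\hat\theta_1 \cup \{Y' \mapsto \bar y.d\}$ unifies $\bar x.\ell_1\delta$
and $\bar x.Y'(\bar s)$. On the variables of these terms it thus equals
$\sigma\mu$ for some
$\sigma \in U(\bar x.\ell_1\delta,\,\bar x.Y'(\bar s))$. With
$\sigma(Y') = \bar y.a$ and $e = r_1\delta\sigma$ this yields
\[
a\mu = d \qquad\qquad e\mu = r_1\theta_1
\]
If $a$ were one of $\bar y$ or an instance of $\ell_1$, so would be $d$.
Hence we have a variable overlap, with scoped critical pair
\[
D\gamma[H(\bar K.e,\bar s)] \approx r_2\gamma
\qquad \text{where} \quad
\gamma = \{Y \mapsto \bar y.H(\bar K.a,\bar y)\}
\]
For a fresh variable $k$, we instantiate it by
\[
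\theta^+ = \theta \cup \{H \mapsto k,\bar y.C[k(\bar K\mu)]\}
\]
The terms $\bar K\mu$ are placed in the hole of $C$, where $\BV(C)$ is
bound again. By our convention on bound variables they do not contain
$\bar x$ or $\bar y$. The free variables of $\bar K.a$ are among
$\bar y$, and those of $\bar K.e$ are among $\bar x$ by \eqref{eq:fv}. So
$\theta^+$ leaves these two terms unchanged, and substituting them for
$k$ causes no clash with $\BV(C)$. We obtain
\begin{align*}
\gamma(Y)\theta^+ &= \bar y.C[a\mu] = \bar y.C[d] = \theta(Y) \\
H(\bar K.e,\bar s)\theta^+ &= C\nu[e\mu] = C\nu[r_1\theta_1]
\end{align*}
By the first line, $\gamma\theta^+$ agrees with $\theta$ on
$\FV(\ell_2)$. Hence $\theta^+$ maps the scoped critical pair to
$D\theta[C\nu[r_1\theta_1]] \approx r_2\theta$, which is $t \approx u$.
\end{proof}

\section{Proof of Lemma~\ref{lem:lifted}}
\label{app:lifted}

\liftedlemma*

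\begin{proof}
For functional overlaps the two notions coincide. Take a variable overlap
with $a$, $e$ and $\bar K$ as in Section~\ref{sec:cps}, and put
$\theta_1 = \delta\sigma$. Then
$a\{\bar y \mapsto \bar s\} = \ell_1\theta_1$ and $e = r_1\theta_1$. We
choose $\bar w = \bar K$ in Definition~\ref{def:cp}. So let $\delta'$ be
an $\bar x,\bar K$-lifter of $\ell_1$, form $\hat\theta_1$ with respect
to $\delta'$, and let $G$ be fresh. By \eqref{eq:lift}, the substitution
$\hat\theta_1 \cup \{G \mapsto \bar y,\bar K.a\}$ unifies
\[
\bar x,\bar K.\ell_1\delta' \qquad \text{and} \qquad
\bar x,\bar K.G(\bar s,\bar K)
\]
On the variables of these terms it equals $\sigma'\mu$ for some $\sigma'$
in their complete set of unifiers. With $\sigma'(G) = \bar y,\bar K.a'$
and $e' = r_1\delta'\sigma'$ we get $a'\mu = a$ and $e'\mu = e$. Since
$a$ is neither one of $\bar y$ nor an instance of $\ell_1$, the same is
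true of $a'$. So $\sigma'$ yields a lifted critical pair, given by
\eqref{eq:vpeak} for $a'$, $e'$ and $\bar z = \bar K$. The restriction of
$\mu$ to $\FV(\sigma'(G))$ maps it to the scoped critical pair.
\end{proof}

\end{document}
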